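\documentclass{article}

\usepackage{geometry}
\usepackage{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hcap}{hcap}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On the classification of long-time equilibria \\ in a non-monotone Mean-Field Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the eternal solutions of the one-dimensional viscous Mean-Field Game system with quadratic Hamiltonian and linear aggregating coupling, for every strength of the coupling. On the line, those with bounded density and drift correspond bijectively to Jacobi matrices, through an explicit formula. On the circle, and on the interval with Neumann conditions, every eternal solution is quasi-periodic or connects two quasi-periodic solutions. The invariant tori are indexed by plane trees of prescribed half-plane capacity. As a consequence, every equilibrium with a long horizon follows a single torus or a single separatrix outside two boundary layers, whatever its data. The proofs rely on a Li--Yau inequality that reproduces itself along a chain of B\"acklund transformations.
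\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 35Q89, 35B08, 35B15, 37K10, 49N80.}

\section{Introduction}

We study, in one space dimension, the Mean-Field Game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-u_t-\sigma u_{xx}+\frac12u_x^2=-a\,m,\\
m_t-\sigma m_{xx}-(m\,u_x)_x=0,
\end{cases}
\end{equation}
where $\sigma,a>0$. Systems of this kind describe Nash equilibria in a large population of identical agents \cite{HCM06,LL07}: $m\ge0$ is the density of the population and $u$ is the value function of an agent. The running cost decreases with $m$, so agents prefer crowded places and the Lasry--Lions monotonicity condition fails.

A classical solution will be called \emph{periodic} if $u$ and $m$ are $2$-periodic in $x$ and $m$ has mean one. By reflection, the periodic solutions that are even in $x$ are exactly the solutions on $(0,1)$ such that
\begin{equation}\label{neu}
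u_x=m_x=0\quad\text{at } x=0,1,\qquad \int_0^1m\,dx=1 .
\end{equation}
We call these \emph{Neumann solutions}. An equilibrium with horizon $T$ is a solution on $(0,T)$ with given $m(\cdot,0)$ and $u(\cdot,T)$. A solution is \emph{eternal} if it is defined for all $t\in\R$. Eternal solutions are the limits of equilibria in the middle of a long game. We identify solutions whose value functions differ by a constant.

For monotone couplings, equilibria with a long horizon spend most of their time near the stationary state \cite{CLLP}. This turnpike property survives a mild lack of monotonicity \cite{CP}, and holds locally near stable stationary states \cite{CDB,GKM}. For potential games there are also results on minimizers \cite{CM} and on discounted equilibria \cite{Hof}.

Under strong aggregation the behaviour is different. When \eqref{MFG} is linearized at the uniform state $m\equiv1$, the mode $\cos(n\pi x)$ oscillates in time for $1\le n\le N$, where
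\[
N:=\#\{n\ge1:\ \sigma^2\pi^2n^2<a\}.
\]
From this fact Cirant \cite{C} obtained, by bifurcation, equilibria with arbitrarily many small oscillations. Problem \eqref{MFG}--\eqref{neu} is the first of the two models examined there. The simulations in \cite{C} show that oscillations persist at large amplitude and turn into long plateaus separated by quick switches. The plateaus were conjectured to be stationary solutions. Later works constructed small time-periodic solutions \cite{CN} and periodic and heteroclinic solutions of first order games \cite{CC}, or explored reduced models \cite{RG,USG}. These results exhibit particular solutions, and leave open what an arbitrary equilibrium can do in the long run.

The purpose of this paper is to answer that question for \eqref{MFG}, for all $a$ and $\sigma$, by listing all eternal solutions. We begin with the whole line. By a \emph{Jacobi matrix} we mean a bounded, real symmetric, tridiagonal matrix $J$ on $\ell^2(I)$ with positive entries next to the diagonal, where $I\subset\Z$ is a finite or infinite interval containing $0$ and $1$. Set
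\[
d_n(x,t):=\min\big\{\langle f,e^{xJ+\sigma tJ^2}f\rangle:\ f\in\ell^2(I),\ f_n=1,\ f_j=0\text{ for }j>n\big\}.
\]

\begin{thm}\label{line}
The formula
\begin{equation}\label{rep}
u=2\sigma\log d_0,\qquad m=\frac{4\sigma^2}{a}\,J_{01}^2\,\frac{d_1}{d_0}
\end{equation}
defines a bijection between Jacobi matrices and classical solutions of \eqref{MFG} on $\R\times\R$ such that $m>0$ and $u_x$, $m$ are bounded.
\end{thm}

For $I=\{0,1\}$ one finds the travelling solitons. If $\min I=0$, then $d_0=\int e^{xy+\sigma ty^2}d\nu(y)$ for a probability measure $\nu$. Thus \eqref{rep} is a nonlinear counterpart of Widder's representation of positive solutions of the heat equation \cite{Wid}.

To describe the periodic solutions we need some plane geometry. An \emph{antenna} is a set
\[
K=[0,iH]\ \cup\bigcup_{1\le n\le H/\pi}[\,i\pi n-\ell_n^-,\ i\pi n+\ell_n^+\,]\subset\C,\qquad H>0,\quad \ell_n^\pm\ge0 .
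\]
Each positive $\ell_n^\pm$ gives an \emph{arm} of $K$. The antenna is \emph{critical} if two arms start from its top $iH$, and \emph{regular} otherwise. It is \emph{symmetric} if $\ell_n^+=\ell_n^-$ for all $n$. See Figure \ref{fig}. There is a unique conformal map $\Theta_K$ of the upper half-plane $\C_+$ onto $\C_+\setminus K$ of the form
\[
\Theta_K(z)=z-\frac{\hcap K}{z}+O(z^{-2})\qquad\text{as }z\to\infty ,
\]
and the number $\hcap K$ is the half-plane capacity of $K$. We call $K$ \emph{admissible} if
\[
\hcap K=\frac{a}{2\sigma^2}.
\]
The capacity is strictly increasing under inclusion, and $\hcap[0,iH]=H^2/2$. Hence an admissible antenna has at most $2N$ arms.

Finally, a \emph{linear torus} of dimension $g$ is a family of solutions of the form
\[
(u_x,m)(x,t)=\Psi(\theta+x\alpha+t\omega),\qquad\theta\in\R^g/\Z^g,
\]
where $\Psi$ is smooth on $\R^g/\Z^g$, $\alpha,\omega\in\R^g$, and different $\theta$ give different solutions. Our main result is the following.

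\begin{thm}\label{main}
The eternal periodic solutions of \eqref{MFG} split into disjoint translation invariant families $\Tc_K$, one for each admissible antenna $K$. Let $g\le2N$ be the number of arms of $K$.
\begin{itemize}
\item[{\it i)}] If $K$ is regular, then $\Tc_K$ is a linear torus of dimension $g$.
\item[{\it ii)}] If $K$ is critical, then $\Tc_K$ consists of a linear torus of dimension $g-1$ and of a non-empty set of \emph{connecting} solutions. Each of these converges exponentially to a solution on the torus as $t\to-\infty$, and to one as $t\to+\infty$. The convergence holds for $(u_x,m)$ and all its derivatives.
\item[{\it iii)}] $\Tc_K$ contains Neumann solutions if and only if $K$ is symmetric, in which case $g=2k$ with $k\le N$. For regular $K$ they form a subtorus of dimension $k$. For critical $K$ they form two disjoint subtori of dimension $k-1$ and a non-empty set of connecting solutions, each going from one subtorus to the other.
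\end{itemize}
\end{thm}

No bound, minimality or closeness to the uniform state is assumed. In particular, every eternal Neumann solution is quasi-periodic in time with at most $N$ frequencies, or is a heteroclinic connection between two such solutions. So the number of oscillating linear modes controls the dynamics at all amplitudes, and there is no chaos however strong the aggregation. Tori of every dimension $k\le N$ occur, and some carry non-periodic motion as soon as $N\ge2$ (Remarks \ref{dim} and \ref{qp}).

\begin{figure}
\centering
\begin{tikzpicture}[scale=.85]
\draw (-1.3,0)--(11.5,0);
\draw[dotted] (-1.3,.9) node[left]{$\pi$}--(11.5,.9);
\draw[dotted] (-1.3,1.8) node[left]{$2\pi$}--(11.5,1.8);
\draw[very thick] (0,0)--(0,2.6);
\draw[very thick] (2.8,0)--(2.8,2.4) (2.8,.9)--(4,.9);
\draw[very thick] (6.4,0)--(6.4,2.2) (5.6,.9)--(7.2,.9) (6,1.8)--(6.8,1.8);
\draw[very thick] (10,0)--(10,1.8) (9.5,.9)--(10.5,.9) (9.2,1.8)--(10.8,1.8);
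\end{tikzpicture}
\caption{\footnotesize Sketch of four antennas for $N=2$. From left to right they give the uniform state, a travelling wave, Neumann solutions with two frequencies, and (critical case) two time-periodic Neumann orbits joined by heteroclinic connections.}\label{fig}
\end{figure}

The classification determines the behaviour of all equilibria with a long horizon. In the next statement the initial and final data are arbitrary.

\begin{thm}\label{turn}
For every $\eps>0$ and $l\in\mathbb N$ there is $T_0=T_0(\eps,l,a,\sigma)>1/\eps$ with the following property. For each periodic solution $(u,m)$ on $(0,T)$, $T>2T_0$, there is one admissible antenna $K$ such that, for every $s\in[T_0,T-T_0]$, some $(\bar u,\bar m)\in\Tc_K$ satisfies
\[
\|(u_x,m)-(\bar u_x,\bar m)\|_{C^l(\R\times[s-1/\eps,\,s+1/\eps])}\le\eps .
\]
If $(u,m)$ is a Neumann solution, then $(\bar u,\bar m)$ can be taken to be one as well.
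\end{thm}

The antenna does not depend on $s$, so an equilibrium cannot drift across the tori, however long the game is. In the range $N=1$ of the first experiment in \cite{C}, the Neumann solutions form the phase portrait of a pendulum inside its separatrices (Theorem \ref{pend}). This accounts for the large oscillations, the plateaus and the switches observed there.

Let us comment on the proofs and on what they borrow. After the Hopf--Cole transformation, \eqref{MFG} is a nonlinear Schr\"odinger system in imaginary time \cite{USG}, which belongs to the integrable class of \cite{AKNS}. Its Lax pair and conservation laws were discussed for MFG in \cite{BGU}. The same system governs the weak noise limit of the KPZ equation, where boundary value problems on the line were solved by inverse scattering \cite{KLD,Tsai}. The Lax operator is not self-adjoint, and integrability alone does not say which spectral data come from positive eternal solutions.

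Our starting point is an inequality of Li--Yau type \cite{LY}. For an eternal solution it says that a certain B\"acklund transform has non-negative density. The inequality can then be applied to the transform, and so on. It is known that the iterated transforms solve the Toda lattice \cite{LSY}; their positivity produces a self-adjoint matrix $J$. Formula \eqref{rep} is a version of the factorization method for Toda flows \cite{DLT}. In the periodic case the Floquet exponent turns out to be the conformal map $\Theta_K$, in analogy with the comb maps of Marchenko and Ostrovskii \cite{MO}. The spectral curve has finite genus because of analyticity at infinity, as for harmonic tori \cite{Hit}. The motion on the tori is then obtained by classical finite-gap arguments \cite{Tes}, which we include. Finite-gap Toda solutions that are periodic in the lattice time, our variable $x$, were constructed in \cite{DKV}.

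\smallskip

Section \ref{s_line} contains the Li--Yau inequality and the proof of Theorem \ref{line}. Theorem \ref{main} is proved in Section \ref{s_per}. Section \ref{s_appl} treats long horizons and the case $N=1$.

\section{Eternal solutions on the line}\label{s_line}

\subsection{Notations and preliminaries}

Classical solutions are smooth, and periodic ones have $m>0$ by the strong maximum principle. In all proofs we use $\sigma t$ as the time variable, still denoted by $t$, and set
\[
\kappa=\frac{\sqrt a}{\sigma},\qquad\rho=\frac{\kappa^2}{4}\,m,\qquad p=e^{-u/(2\sigma)},\qquad q=\frac\rho p .
\]
Then \eqref{MFG} becomes
\begin{equation}\label{pq}
-p_t=p_{xx}+2\rho p,\qquad q_t=q_{xx}+2\rho q,\qquad\rho=pq,\qquad p,q>0 .
\end{equation}
For periodic solutions $\int_0^2\rho\,dx=\kappa^2/2$. The functions $b_0=-p_x/p=u_x/(2\sigma)$ and $b_1=q_x/q$ satisfy $\rho_x=(b_1-b_0)\rho$ and
\begin{equation}\label{burg}
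\rho_t-\rho_{xx}=2(b_0\rho)_x,\qquad(\partial_t+\partial_x^2)b_0=(b_0^2+2\rho)_x,\qquad(\partial_t-\partial_x^2)b_1=(b_1^2+2\rho)_x .
\end{equation}
Given the equation for $p$, the equation for $q$ is equivalent to the first one in \eqref{burg}.

A solution on $\R^2$ is called \emph{bounded} if $b_0$ and $\rho$ are bounded. By interior estimates for the heat equation and a bootstrap in \eqref{burg}, bounds on $b_0,\rho$ give interior bounds on all their derivatives. The same holds for the pair $b_1,\rho$.

We use two symmetries of \eqref{pq}: the \emph{reflection} $x\mapsto-x$, and the \emph{reversal} $(p,q)(x,t)\mapsto(q,p)(-x,-t)$. The latter exchanges $b_0$ and $b_1$.

\subsection{A Li--Yau inequality}

Let
\[
w:=\rho+(\log q)_{xx},\qquad\Lc:=\partial_t-\partial_x^2-2b_1\partial_x .
\]

\begin{lem}\label{back}
We have $\Lc w=2w(w-\rho)$. If $w>0$, then $(1/q,\,wq)$ solves \eqref{pq}, with density $w$.
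\end{lem}

\begin{proof}
The first equation in \eqref{burg} can be written as $\rho_t=-\rho_{xx}+2(b_1\rho)_x$. Adding the $x$-derivative of the third one gives
\[
w_t=w_{xx}+2(b_1w)_x .
\]
This is the first claim, since $\partial_xb_1=w-\rho$. The function $\hat p=1/q$ satisfies
\[
-\hat p_t/\hat p=\partial_xb_1+b_1^2+2\rho=\hat p_{xx}/\hat p+2w,\qquad-\hat p_x/\hat p=b_1 .
\]
So the equation for $w$ is the first equation in \eqref{burg} for the new pair.
\end{proof}

\begin{lem}\label{liyau}
{\it i)} For a periodic solution on $(0,T)$, $w\ge-1/(2t)$.

{\it ii)} For a bounded solution on $\R^2$, $w\ge0$.
\end{lem}

\begin{proof}
{\it i)} For $t>s>0$, the function $v=-1/(2(t-s))$ satisfies $\Lc v=2v^2\le2v(v-\rho)$, and $v<w$ when $t$ is close to $s$. Apply the comparison principle and let $s\to0$.

{\it ii)} We do not know yet that $b_1$ is bounded, so we localize as in \cite{LY}. Let $Z=-w-\eps b_1^2$, with $0<\eps\le1/8$. Since $\Lc b_1=2\rho_x$,
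\[
\Lc Z=-2w(w-\rho)+2\eps(w-\rho)^2-4\eps b_1\rho_x .
\]
Where $Z>0$ we have $w<0$ and $\eps b_1^2\le|w|$. As $\rho$ and $\rho_x$ are bounded, Young's inequality gives
\[
\Lc Z\le-w^2+C\eps^{2/3}\qquad\text{on }\{Z>0\}.
\]
Suppose that $Z(x_0,t_0)>0$. Fix a smooth compactly supported $\zeta_0$ with $0\le\zeta_0\le1=\zeta_0(0,0)$, and let $\zeta=\zeta_0(\delta(x-x_0),\delta(t-t_0))^2$, with $0<\delta\le1$. At a maximum point of $\zeta Z$,
\[
0\le\zeta\,\Lc(\zeta Z)=\zeta^2\Lc Z+\zeta Z\big(\zeta_t-\zeta_{xx}-2b_1\zeta_x+2\zeta_x^2/\zeta\big).
\]
Let $X$ be the value of $\zeta|w|$ there. Then $Z(x_0,t_0)\le\zeta Z\le X$ and $\zeta b_1^2\le X/\eps$, so
\[
X^2\le C\eps^{2/3}+C\delta X\big(1+\sqrt{X/\eps}\big).
\]
Letting $\delta\to0$ we get $Z(x_0,t_0)\le C\eps^{1/3}$. Hence $-w\le\eps b_1^2+C\eps^{1/3}$ everywhere, and we let $\eps\to0$.
\end{proof}

\begin{cor}\label{univ}
Every periodic solution on $(0,T)$ satisfies
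\[
|b_1|\le\frac{\kappa^2}2+\frac1t,\qquad|b_0|\le\frac{\kappa^2}2+\frac1{T-t}.
\]
For $2\le t\le T-2$, the functions $\log\rho,b_0,b_1$ and their derivatives are bounded by constants that depend only on $\kappa$ and on the order of differentiation. In particular, eternal periodic solutions are bounded.
\end{cor}

\begin{proof}
By Lemma \ref{liyau}, the integral over a period of the negative part of $\partial_xb_1$ is at most $\kappa^2/2+1/t$. This bounds the oscillation of $b_1$, which has zero mean. Reversal gives the bound on $b_0$. These bounds control $(\log\rho)_x$, and the mean of $\rho$ is fixed. Interior estimates give the rest.
\end{proof}

\subsection{The Toda chain}

We now iterate Lemmas \ref{back} and \ref{liyau}. The point is to keep the bounds uniform along the iteration.

\begin{prop}\label{chain}
Let $(p,q)$ be a bounded solution. There are a unique interval $I\supset\{0,1\}$ and unique positive functions $(h_n)_{n\in I}$, with $h_0=1/p$ and $h_1=q$, such that
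\begin{equation}\label{toda}
\partial_xb_n=w_{n+1}-w_n,\qquad\partial_t\log h_n=b_n^2+w_n+w_{n+1},\qquad n\in I .
\end{equation}
Here $b_n=\partial_x\log h_n$, while $w_n=h_n/h_{n-1}$ if $n-1,n\in I$ and $w_n=0$ otherwise. The functions $b_n,w_n$ are bounded uniformly in $n,x,t$.
\end{prop}

\begin{proof}
Note that $w_1=\rho$. Uniqueness follows from the first equation in \eqref{toda}. We construct the chain for $n\ge1$, together with auxiliary functions $\psi_n$ that control its size.

Fix a real number $z\ge2+\sup(|b_0|+\rho)$. For fixed $t$, the interval $[0,1]$ is invariant, as $x$ decreases, for the equation $\eta_x=(z-b_0)\eta-\eta^2-\rho$. Hence there is a solution $\eta:\R\to[0,1]$. Let $\psi_0>0$ solve $\partial_x\psi_0=(\eta+b_0-z)\psi_0$, and let $\psi_1=\eta\psi_0$. Then the following statements hold for $n=1$:
\begin{itemize}
\item[(a)] $(1/h_{n-1},h_n)$ is a bounded solution of \eqref{pq};
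\item[(b)] $\psi_{n-1}>0$ and $\psi_n\ge0$, both tend to $0$ as $x\to+\infty$, and
\begin{equation}\label{psi}
\partial_x\psi_{n-1}=\psi_n+(b_{n-1}-z)\psi_{n-1},\qquad\partial_x\psi_n=-w_n\psi_{n-1}.
\end{equation}
\end{itemize}
We carry out the same construction, with the same $z$, for the reflected solution.

Assume (a) and (b). Then $\psi_n$ is strictly decreasing, hence positive. By Lemma \ref{liyau}, $w_{n+1}:=w_n+\partial_xb_n\ge0$. With this definition \eqref{toda} holds at $n$, by \eqref{pq}. Set
\begin{equation}\label{rec}
\psi_{n+1}:=(z-b_n)\psi_n-w_n\psi_{n-1}.
\end{equation}
Using $\partial_xw_n=(b_n-b_{n-1})w_n$, one checks that \eqref{psi} holds with $n+1$ in place of $n$. In particular $\psi_{n+1}$ is non-increasing.

Suppose that $\psi_{n+1}$ is negative somewhere. Then \eqref{rec} gives $(b_n-z)\psi_n\ge c>0$ for large $x$, so $b_n\to+\infty$. Hence $\partial_x\log w_n=b_n-b_{n-1}\to+\infty$, which is impossible because $w_n$ is bounded. Therefore $\psi_{n+1}\ge0$, and \eqref{rec} yields $b_n<z$. The reflected solution gives $b_n>-z$. It follows that $\psi_{n+1}\to0$ as $x\to+\infty$ and, by interior estimates, that $w_{n+1}$ is bounded.

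By Lemma \ref{back}, $w_{n+1}$ is a bounded non-negative solution of a linear parabolic equation with bounded coefficients. By the strong maximum principle and forward uniqueness, it is identically zero or everywhere positive. In the first case we stop and let $\max I=n$. In the second case we set $h_{n+1}=w_{n+1}h_n$, and (a), (b) hold for $n+1$. Moreover, \eqref{rec} at $n+1$ and at $n$ gives
\[
w_{n+1}\psi_n\le(z-b_{n+1})\psi_{n+1}\le(z-b_{n+1})(z-b_n)\psi_n ,
\]
so $w_{n+1}\le4z^2$.

Since $b_1$ is bounded, the reversed solution is bounded too. If $(\tilde h_n)_{n\ge0}$ is its chain, we set $h_n(x,t)=1/\tilde h_{1-n}(-x,-t)$ for $n\le0$. This substitution preserves \eqref{toda}.
\end{proof}

We denote by $J(x,t)$ the Jacobi matrix with entries $J_{nn}=b_n$ and $J_{n-1,n}=\sqrt{w_n}$.

\begin{proof}[Proof of Theorem \ref{line}]
From \eqref{toda} we get
\begin{align*}
\partial_xb_n&=w_{n+1}-w_n,&\partial_tb_n&=w_{n+1}(b_{n+1}+b_n)-w_n(b_n+b_{n-1}),\\
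\partial_xw_n&=w_n(b_n-b_{n-1}),&\partial_tw_n&=w_n(b_n^2-b_{n-1}^2+w_{n+1}-w_{n-1}).
\end{align*}
The right-hand sides are Lipschitz on bounded subsets of $\ell^\infty$. By Gronwall's lemma, $J(0,0)$ determines all $b_n,w_n$, hence $m$, $u_x$ and $u_t$. So the map that sends a bounded solution to $J(0,0)$ is injective. It remains to show that, for any Jacobi matrix $J$, formula \eqref{rep} gives a bounded solution with $J(0,0)=J$.

The scalar product $(f,f')=\langle f,e^{xJ+tJ^2}f'\rangle$ is equivalent to the usual one. With respect to it, $J$ is self-adjoint and has the same norm. Let $\Hc_n$ be the closed span of the basis vectors $e_j$, $j\le n$. Define $\beta_n>0$ by $\beta_0=1$ and $\beta_n=J_{n-1,n}\beta_{n-1}$. Let $f^n$ be the element of $\beta_ne_n+\Hc_{n-1}$ that is $(\cdot,\cdot)$-orthogonal to $\Hc_{n-1}$. It depends smoothly on $(x,t)$, and
\[
h_n:=(f^n,f^n)=\beta_n^2d_n .
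\]
Terms with an index outside $I$ are understood to be zero. The vector $Jf^n-f^{n+1}$ lies in $\Hc_n$, and it is orthogonal to $\Hc_{n-2}$ because $J\Hc_{n-2}\subset\Hc_{n-1}$. Hence
\[
Jf^n=f^{n+1}+b_nf^n+w_nf^{n-1}
\]
for some numbers $b_n,w_n$. The identity $(Jf^n,f^{n-1})=(f^n,Jf^{n-1})$ shows that $w_n=h_n/h_{n-1}$.

The derivatives of $f^n$ belong to $\Hc_{n-1}$. Differentiating the orthogonality relations, we see that $\partial_xf^n+Jf^n$ is orthogonal to $\Hc_{n-1}$, so $\partial_xf^n=-w_nf^{n-1}$. Therefore
\begin{gather*}
\partial_xh_n=(Jf^n,f^n)=b_nh_n,\qquad\partial_th_n=(Jf^n,Jf^n)=(b_n^2+w_n+w_{n+1})h_n,\\
\partial_x^2h_n=(Jf^n,Jf^n)+2(Jf^n,\partial_xf^n)=\partial_th_n-2w_nh_n .
\end{gather*}
These identities give \eqref{toda}, together with $b_n^2+w_n+w_{n+1}\le\|J\|^2$. Equations \eqref{toda} for $n=0,1$ imply that $(1/h_0,h_1)$ solves \eqref{pq}. This solution is bounded, and it is the one in \eqref{rep}. At the origin $f^n=\beta_ne_n$, so $J(0,0)=J$.
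\end{proof}

\section{Eternal periodic solutions}\label{s_per}

\subsection{The linear system}

For $z\in\C$, let
\[
U=\begin{bmatrix}z/2&-q\\p&-z/2\end{bmatrix},\qquad B=zU+\begin{bmatrix}\rho&-q_x\\-p_x&-\rho\end{bmatrix}.
\]
System \eqref{pq} says that $U_t-B_x+[U,B]=0$. So the equations $\Phi_x=U\Phi$, $\Phi_t=B\Phi$ have a common matrix solution $\Phi(x,t)$, equal to the identity at a given point. For eternal solutions we take this point to be the origin. The matrix $\Phi$ is entire in $z$, real for real $z$, and has determinant one. For a periodic solution, set
\[
M(x,t)=\Phi(x+2,t)\Phi(x,t)^{-1},\qquad\Delta=\tfrac12\operatorname{tr}M .
\]
Then $M_x=[U,M]$ and $M_t=[B,M]$, so the entire function $\Delta(z)$ does not depend on $(x,t)$. It is determined by $(b_0,\rho)$ at any one time, and depends continuously on this pair.

Now consider a bounded solution. Let $J_-$ and $J_+$ be the restrictions of $J(x,t)$ to $n\le0$ and to $n\ge1$, and set
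\[
\varphi_-=[(z-J_-)^{-1}]_{00},\qquad\varphi_+=[(z-J_+)^{-1}]_{11},\qquad G=(z-J)^{-1}.
\]
Here $z$ is non-real or large. We recall some standard facts \cite[Chapter 2]{Tes}. The functions $\varphi_\pm$ are Stieltjes transforms $\int(z-y)^{-1}d\nu_\pm(y)$ of compactly supported probability measures. Any two such transforms, together with a number $\rho=J_{01}^2>0$, come from exactly one Jacobi matrix. Finally,
\[
(G_{00},\,G_{11},\,G_{01})=\frac{(\varphi_-,\ \varphi_+,\ \sqrt\rho\,\varphi_-\varphi_+)}{1-\rho\varphi_-\varphi_+}.
\]
We define
\begin{equation}\label{W}
\Xi=\begin{bmatrix}1&q\varphi_+\\p\varphi_-&1\end{bmatrix},\qquad
W=\Xi\diag(1,-1)\,\Xi^{-1}=\begin{bmatrix}1+2\sqrt\rho\,G_{01}&-2qG_{11}\\2pG_{00}&-1-2\sqrt\rho\,G_{01}\end{bmatrix}.
\end{equation}

\begin{lem}\label{diag}
For a bounded solution, at $t=0$,
\[
\Phi(x)=\Xi(x)\diag\big(e^{\theta_-(x)},e^{-\theta_+(x)}\big)\,\Xi(0)^{-1},\qquad\theta_\pm(x)=\int_0^x\Big(\frac z2-\rho\varphi_\pm\Big)dx' .
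\]
\end{lem}

\begin{proof}
Let $A_\pm$ be the skew-symmetric matrix that agrees with $J_\pm/2$ above the diagonal. Let $\Pi_-$ and $\Pi_+$ be the projections on $e_0$ and $e_1$. The $x$-equations of the chain read $\partial_xJ_\pm=[A_\pm,J_\pm]\mp\rho\Pi_\pm$. Differentiating the resolvents, we obtain
\[
\partial_x\varphi_-=1-(z-b_0)\varphi_-+\rho\varphi_-^2,\qquad\partial_x\varphi_+=-1+(z-b_1)\varphi_+-\rho\varphi_+^2 .
\]
These equations say that $U\Xi-\Xi_x=\Xi\diag(z/2-\rho\varphi_-,\ \rho\varphi_+-z/2)$.
\end{proof}

Suppose that the solution is eternal and periodic. Then its chain is periodic in $x$, and so is $\Xi$. Since $\det\Phi=1$ and $\theta_\pm(2)=z+O(1/z)$, we have $\theta_-(2)=\theta_+(2)=:\Theta$. Hence
\begin{equation}\label{floq}
\Delta=\cosh\Theta,\qquad M=\Delta\,\mathrm{Id}+(\sinh\Theta)\,W,\qquad\Theta=z-\int_0^2\rho\varphi_\pm\,dx=z-\frac{\kappa^2}{2z}+O(z^{-2}).
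\end{equation}
The function $\Theta$ is determined by $\Delta$ and by its behaviour at infinity. So \eqref{floq} holds at every $(x,t)$, with the same $\Theta$.

\subsection{Antennas and finite gaps}

\begin{prop}\label{ant}
For every eternal periodic solution, $\Theta=\Theta_K$ for an admissible antenna $K$.
\end{prop}

\begin{proof}
By \eqref{floq}, $\Theta$ maps $\C_+$ into itself. It extends continuously to $\R$, because $\cosh\Theta$ does and the components of the preimage under $\cosh$ of a small disc are small. As $\Delta$ is real on $\R$, the curve $\Theta(\R)$ lies in
\[
\mathcal G=i[0,\infty)\ \cup\ \bigcup_{n\ge0}(\R+i\pi n).
\]

The map $\Theta$ is proper on $\overline{\C_+}$. Hence the number of preimages of a point, counted with multiplicity, is locally constant on $\C_+\setminus\Theta(\R)$. It equals one near infinity. Each component of $\C_+\setminus\Theta(\R)$ contains a component of $\C_+\setminus\mathcal G$, that is, an unbounded half-strip. So every point of the dense set $\C_+\setminus\Theta(\R)$ has exactly one preimage. By the open mapping theorem, $\Theta$ is injective on $\C_+$ and its image is $\C_+\setminus\Theta(\R)$.

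Finally, $\Theta(\R)$ is a closed path-connected subset of the tree $\mathcal G$, and it coincides with $\R$ outside a compact set. Thus $\Theta(\R)=\R\cup K$ for an antenna $K$, and $\hcap K=\kappa^2/2$ by \eqref{floq}.
\end{proof}

We define $\Tc_K$ as the set of eternal periodic solutions with $\Theta=\Theta_K$ or, equivalently, with $\Delta=\cosh\Theta_K$.

Let now $K$ be any admissible antenna, with $g$ arms. By Carath\'eodory's theorem, $\Theta_K$ extends continuously to $\R$, where it runs once along the boundary of $\C_+\setminus K$. By Schwarz reflection, $\Delta_K=\cosh\Theta_K$ is entire. The set $\{z\in\R:\re\Theta_K(z)=0\}$ consists of $g+1$ \emph{bands} $[E_{2j},E_{2j+1}]$, $0\le j\le g$. Between them lie $g$ \emph{gaps} $[E_{2j-1},E_{2j}]$, $1\le j\le g$, each mapped onto one arm. If $K$ is regular, all bands have positive length. If $K$ is critical, exactly one band is a single point, which we call $\lambda$. Set
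\[
R(z)=\prod_{j=0}^{2g+1}(z-E_j),\qquad S=\frac{\sinh\Theta_K}{\sqrt R},
\]
where $\sqrt R\sim z^{g+1}$ is analytic outside the bands.

The function $S$ is entire and real on $\R$. Indeed, on $\R\setminus\{E_j\}$ its numerator and denominator are both real or both imaginary, so $S$ extends by reflection to $\C\setminus\{E_j\}$. Since $\Delta_K(E_j)=\pm1$, the function $S^2=(\Delta_K^2-1)/R$ has at most simple poles. Being a square, it has none.

\begin{lem}\label{poly}
For a solution in $\Tc_K$, the matrix $V=\sqrt R\,W$ is a real polynomial in $z$. Moreover $V_x=[U,V]$ and $V_t=[B,V]$.
\end{lem}

\begin{proof}
By \eqref{floq}, $V=(M-\Delta\,\mathrm{Id})/S$. This gives the two equations, and shows that $V$ is meromorphic and real on $\R$. It has no poles off $\R$, where $W$ is analytic. It has none on $\R$ outside the bands, where $S\ne0$.

Let $z_0$ be a point of a band. The entries of $G$ are Stieltjes transforms of real measures, so $i\eps W(z_0+i\eps)$ has a finite real limit as $\eps\downarrow0$. The limit of $\sqrt R(z_0+i\eps)$ is imaginary or zero. Thus $V$ has at most a simple pole at $z_0$, with purely imaginary residue. The residue is also real, so it vanishes. Hence $V$ is entire, and it is $O(z^{g+1})$ at infinity.
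\end{proof}

If $K$ is critical, the matrix $V|_{z=\lambda}$ vanishes either for all $(x,t)$ or for none. So there are three cases.
\begin{itemize}
\item The \emph{regular} case: $K$ is regular.
\item The \emph{reduced} case: $K$ is critical and $V(\lambda)=0$. We then divide $V$ by $z-\lambda$ and $R$ by $(z-\lambda)^2$, merge the two gaps adjacent to $\lambda$, and lower $g$ by one. We keep the same letters for the new objects.
\item The \emph{connecting} case: $K$ is critical and $V(\lambda)\ne0$.
\end{itemize}
In all cases, \eqref{W} shows that
\begin{equation}\label{FPQ}
V=\begin{bmatrix}F&-2qQ\\2pP&-F\end{bmatrix},\qquad F^2-4\rho PQ=R,
\end{equation}
where $F,P,Q$ are real monic polynomials of degrees $g+1,g,g$, and that
\begin{equation}\label{weyl}
G_{00}=\frac P{\sqrt R},\qquad\frac1{\varphi_-}=\frac{F+\sqrt R}{2P},\qquad\rho\varphi_+=\frac{F-\sqrt R}{2P}.
\end{equation}

Since $G_{00}$ is the Stieltjes transform of a positive measure, $(-1)^{g-j}P\ge0$ on the $j$-th band. For the band $\{\lambda\}$, this is the sign of the residue of $G_{00}$. It follows that
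\begin{equation}\label{zeros}
P=\prod_{j=1}^g(z-\mu_j),\qquad\text{with $\mu_j$ in the $j$-th gap.}
\end{equation}
If $P(\lambda)=0$ in the connecting case, one applies this argument to $P/(z-\lambda)$ and $R/(z-\lambda)^2$.

\subsection{Invariant tori}

Let $\Gamma_j$ be the set of $(\mu,y)\in\R^2$ such that $\mu$ is in the $j$-th gap and $y^2=R(\mu)$. In the connecting case we remove the point $(\lambda,0)$, so that two of these curves are open arcs. All the others are smooth circles. The form $d\mu/y=2\,dy/R'(\mu)$ is smooth and nowhere zero on $\Gamma_j$; primes denote derivatives in $z$.

A \emph{divisor} is a point of $\Gamma_1\times\dots\times\Gamma_g$. By \eqref{FPQ} and \eqref{zeros}, a solution has at each $(x,t)$ the divisor $(\mu_j,y_j)=(\mu_j,F(\mu_j))$, provided that $P(\lambda)\neq0$ in the connecting case.

\begin{lem}\label{inv}
Let $K$ be admissible, and fix one of the three cases that is compatible with $K$. Every divisor is the divisor at $(0,0)$ of exactly one solution of that type in $\Tc_K$.
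\end{lem}

\begin{proof}
The divisor determines $P$, whose zeros are simple. It determines $F$ through the conditions $F-\sqrt R=O(z^{g-1})$ and $F(\mu_j)=y_j$. By \eqref{weyl} it determines $J(0,0)$, hence the solution.

Conversely, define $P$ and $F$ in this way from a given divisor. The argument of $\sqrt R/P$ is a bounded harmonic function in $\C_+$, with boundary values in $\{0,\pi/2,\pi\}$. So $\sqrt R/P$ maps $\C_+$ into itself. The measure in its Herglotz representation has compact support, a non-zero absolutely continuous part, and atoms of mass $|y_j/P'(\mu_j)|$ at the points $\mu_j$. On the other hand,
\[
\frac FP=z+\text{const}+\sum_j\frac{y_j}{P'(\mu_j)(z-\mu_j)}.
\]
Therefore both functions $(\sqrt R\pm F)/(2P)$ map $\C_+$ into itself. At infinity the first is $z+O(1)$, and the second is $-\rho/z+O(z^{-2})$ for some $\rho>0$. So \eqref{weyl} defines Stieltjes transforms $\varphi_\pm$ of compactly supported probability measures, and with them a Jacobi matrix. Let $(p,q)$ be the corresponding bounded solution. For this solution $\sqrt R\,W(0,0)$ is the polynomial matrix in \eqref{FPQ}, with $Q=(F^2-R)/(4\rho P)$.

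It remains to prove periodicity. We work at $t=0$. The matrix
\[
M_0=\Delta_K\,\mathrm{Id}+(\sinh\Theta_K)\,W(0)=\Xi(0)\diag(e^{\Theta_K},e^{-\Theta_K})\,\Xi(0)^{-1}
\]
is entire, because $\sinh\Theta_K/\sqrt R$ is, and has determinant one. By Lemma \ref{diag},
\[
\Phi(2)M_0^{-1}=\Xi(2)\,D\,\Xi(0)^{-1},\qquad D=\diag\big(e^{\theta_-(2)-\Theta_K},\,e^{\Theta_K-\theta_+(2)}\big).
\]
The left-hand side is entire, and the right-hand side tends to the identity as $z\to\infty$. By Liouville's theorem, $\Xi(2)D=\Xi(0)$. The diagonal entries give $D=\mathrm{Id}$. The other entries then show that $p,q,\varphi_\pm$ take the same values at $x=0$ and $x=2$. By Theorem \ref{line}, the solution is $2$-periodic in $x$. Since $\theta_\pm(2)=\Theta_K$, we have $\int_0^2\rho\,dx=\hcap K=\kappa^2/2$. So $m$ has mean one and the solution belongs to $\Tc_K$.
\end{proof}

Written entry by entry, the equations of Lemma \ref{poly} are
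\begin{equation}\label{ode}
\begin{aligned}
P_x&=F-(z-b_0)P,&P_t&=(z+b_0)F-(z^2+c_0)P,\\
Q_x&=(z-b_1)Q-F,&Q_t&=(z^2+c_1)Q-(z+b_1)F,\\
F_x&=2\rho(Q-P),&F_t&=2\rho\big[(z+b_0)Q-(z+b_1)P\big],
\end{aligned}
\end{equation}
where $c_0=2\rho+p_t/p$ and $c_1=2\rho-q_t/q$. Also, $\rho_x=(b_1-b_0)\rho$ and $\rho_t=(c_0-c_1)\rho$. Comparing the coefficients of $z^g$ in the equations for $P$ and $Q$, we can express $b_0,b_1,c_0,c_1$ as polynomials in the coefficients of $F,P,Q$. In particular,
\begin{equation}\label{trace}
b_0=\bar E-\sum_j\mu_j,\qquad\text{where $\bar E$ is half the sum of the zeros of $R$.}
\end{equation}
So the finite-dimensional vector $\xi=(F,P,Q,\rho)$ solves autonomous polynomial differential equations in $x$ and in $t$.

Wherever the divisor is defined, it satisfies the Dubrovin equations
\begin{equation}\label{dub}
\frac{d\mu_j}{y_j}=-\frac{dx+(\mu_j+b_0)\,dt}{P'(\mu_j)}.
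\end{equation}
If $y_j\ne0$, these follow from the equations for $P$ at $z=\mu_j$. If $y_j=0$, one uses the equations for $F$ and the identity $R'(\mu_j)=-4\rho P'(\mu_j)Q(\mu_j)$.

\begin{lem}\label{torus}
In the regular case and in the reduced case, the solutions of that type form a linear torus of dimension $g$.
\end{lem}

\begin{proof}
By Lemma \ref{inv}, they are parametrized by the torus $X=\Gamma_1\times\dots\times\Gamma_g$. The vector $\xi$ is a smooth function of the divisor, and hence so is $(b_0,\rho)$. The forms
\[
\Omega_i=\sum_j\mu_j^i\,\frac{d\mu_j}{y_j},\qquad0\le i<g,
\]
are closed. They are linearly independent at each point, because the $\mu_j$ are distinct. Their primitives therefore identify $X$ with the quotient of $\R^g$ by a lattice. Recall that $\sum_j\mu_j^i/P'(\mu_j)$ equals $0$ for $i<g-1$, $1$ for $i=g-1$, and $\sum_j\mu_j$ for $i=g$. By \eqref{trace} and \eqref{dub}, along any solution
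\begin{equation}\label{abel}
\Omega_i=0\ \ \text{for }i<g-2,\qquad\Omega_{g-2}=-dt,\qquad\Omega_{g-1}=-dx-\bar E\,dt .
\end{equation}
So translations in $x$ and $t$ act linearly on $X$.
\end{proof}

\subsection{Connecting solutions}

\begin{lem}\label{conn}
As $t\to+\infty$, and as $t\to-\infty$, a connecting solution converges exponentially to a reduced solution with the same antenna.
\end{lem}

\begin{proof}
\emph{Step 1: decay at $z=\lambda$.} The real matrix $V(\lambda)$ is non-zero and nilpotent, and it evolves by conjugation with $\Phi$. Hence
\[
V(\lambda)=\pm\begin{bmatrix}Y_1Y_2&-Y_1^2\\Y_2^2&-Y_1Y_2\end{bmatrix},
\]
where $Y$ is a nowhere vanishing real solution of $Y_x=UY$, $Y_t=BY$ at $z=\lambda$. So $P(\lambda)=0$ exactly where $Y_2=0$, and there $\partial_xY_2=pY_1\ne0$. This zero set is $2$-periodic in $x$. Modulo the period, it therefore consists of finitely many disjoint smooth graphs over the whole $t$-axis. Thus the dense open set $\mathcal O=\{P(\lambda)\ne0\}\subset\R^2$ has finitely many components modulo the period.

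Exactly $g-2$ of the curves $\Gamma_j$ are circles. Choose a real polynomial $r\not\equiv0$, of degree at most $g-2$, such that $r(\mu)\,d\mu/y$ has zero integral on each of them. Then $r$ changes sign in $g-2$ gaps, so its degree is $g-2$, and we take it monic. The form $r(\mu)\,d\mu/y$ has a primitive $\chi_j$ on each $\Gamma_j$. This primitive is bounded on the circles, and it is $O(1+|\log|\mu-\lambda||)$ on the two arcs.

Formula \eqref{abel} holds on $\mathcal O$. It shows that the function $t+\sum_j\chi_j(\mu_j,y_j)$, which is $2$-periodic in $x$, is locally constant there. It is therefore bounded, and
\[
|t|\le C\Big(1+\sum_j\big|\log|\mu_j-\lambda|\big|\Big)\qquad\text{on }\mathcal O.
\]
As the $\mu_j$ are bounded, $|P(\lambda)|\le Ce^{-|t|/C}$ on $\R^2$. Reversal exchanges $\varphi_-$ and $\varphi_+$, so it preserves $K$ and exchanges $P$ and $Q$. Since $F(\lambda)^2=4\rho P(\lambda)Q(\lambda)$, we conclude that
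\begin{equation}\label{decay}
|F(\lambda)|+|P(\lambda)|+|Q(\lambda)|\le Ce^{-|t|/C}.
\end{equation}

\emph{Step 2: asymptotic phase.} Multiply the polynomials of the reduced solutions by $z-\lambda$. Their torus becomes a compact smooth submanifold $X$ of the space of vectors $\xi$, since the divisor is a smooth function of the reduced $F$ and $P$. On $X$, the $t$-equation for $\xi$ is a linear flow $\dot\theta=\omega$.

Along our solution $\xi$ is bounded, by \eqref{W} and the bound on $J$. Fix a closed ball that contains its values and $X$. The points of this ball that satisfy $F^2-4\rho PQ=R$ and \eqref{zeros} form a compact semialgebraic set. On this set, the left-hand side of \eqref{decay} vanishes only on $X$: at such a point the polynomials can be divided by $z-\lambda$, and the quotients come from a reduced divisor. We apply the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}: if $f_1,f_2$ are continuous semialgebraic functions on a compact semialgebraic set and $f_2$ vanishes wherever $f_1$ does, then $|f_2|^n\le C|f_1|$ for some $n$ and $C$. It gives
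\[
\dist(\xi(0,t),X)\le Ce^{-|t|/C}.
\]

For large $t$, let $\theta(t)$ be the angular coordinate of the point of $X$ nearest to $\xi(0,t)$. Then $\dot\theta$ is a smooth function of $\xi$ that equals $\omega$ on $X$. So $\dot\theta=\omega+O(e^{-t/C})$, and $\theta(t)-t\omega$ converges exponentially. Thus $\xi(0,t)$ is exponentially close to one orbit on $X$. The $x$-equation and Gronwall's lemma extend this estimate to $0\le x\le2$. All derivatives of $b_0$ and $\rho$ are polynomials in $\xi$, and the claim follows. The case $t\to-\infty$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The splitting is Proposition \ref{ant}. Items {\it i)} and {\it ii)} follow from Lemmas \ref{inv}, \ref{torus} and \ref{conn}.

We prove {\it iii)}. Reflection replaces $b_n(x)$ by $-b_n(-x)$ and $w_n(x)$ by $w_n(-x)$. It therefore replaces $\varphi_\pm(x,z)$ by $-\varphi_\pm(-x,-z)$, and $K$ by its mirror image. So even solutions have a symmetric antenna. By Theorem \ref{line}, a solution is even if and only if $\varphi_\pm$ are odd functions of $z$ at $(0,0)$.

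Let $K$ be symmetric, with $2k$ arms. Then $R$ is even, and $\lambda=0$ if $K$ is critical. By \eqref{weyl}, the $\varphi_\pm$ are odd exactly when $P$ has the parity of $g$ and $F$ has the parity of $g+1$. Equivalently, the divisor is invariant under
\[
(\mu,y)\mapsto(-\mu,(-1)^{g+1}y).
\]
This involution sends each $\Omega_i$ to $\pm\Omega_i$. It is therefore affine on the torus of Lemma \ref{torus}, and its fixed set is a union of translated subtori. In the regular case, an invariant divisor is given by arbitrary points over the $k$ positive gaps. In the reduced case, it is given by arbitrary points over the $k-1$ positive gaps and by one of the two points with $\mu=0$ over the middle gap. This yields the tori in {\it iii)}.

Invariant divisors also exist in the connecting case, so there are connecting Neumann solutions. Consider one of them at $x=0$. Since $F$ is odd and $R(0)=0$, exactly one of $P(0)$, $Q(0)$ is non-zero, and it is the same one for all $t$. By reversal we may assume that $P(0)\ne0$. Let $(\mu,y)$ be the point of the divisor on the arc with $\mu>0$. As $b_0=0$, \eqref{dub} shows that it moves monotonically along the arc. By \eqref{decay}, $\mu\to0$ as $t\to\pm\infty$, so it goes from one end of the arc to the other. Hence $F(\mu)/\mu=y/\mu$ has limits of opposite signs as $t\to\pm\infty$. These limits are the values at $z=0$ of the reduced polynomials $F$ of the two limiting solutions, which therefore lie on different subtori.
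\end{proof}

\subsection{Additional remarks}

We use two standard properties of conformal maps. First, $\Theta_K$ depends continuously on $H$ and $\ell_n^\pm$, locally uniformly on $\overline{\C_+}$ \cite[Theorem 1.8 and Corollary 2.4]{Pom}. The same then holds for $\hcap K$ and, as long as no arm shrinks to a point, for the $E_j$. Secondly, $\hcap K$ tends to infinity with the length of any arm, by its Brownian representation \cite[Section 3.4]{Law}.

\begin{rem}\label{dim}\textit{All dimensions occur.}
The only admissible antenna without arms is $[0,i\kappa]$. It gives the uniform state, for which $\Theta=\sqrt{z^2-\kappa^2}$. Let $1\le k\le N$, and place short symmetric arms at the heights $\pi,\dots,k\pi$. The capacity is less than $\kappa^2/2$ for $H=k\pi$, and greater than $\kappa^2/2$ for $H=\kappa$. Exactly one intermediate $H$ gives an admissible antenna, which is regular. So there is a $k$-parameter family of $k$-dimensional tori of Neumann solutions.
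\end{rem}

\begin{rem}\label{qp}\textit{Non-periodic motion.}
Let $N\ge2$, and let $K$ be admissible, regular and symmetric, with arms at the heights $\pi$ and $2\pi$ only. For a Neumann solution at $x=0$, the two points of the divisor over the positive gaps move with non-zero speed, and $\Omega_0=0$ along the motion by \eqref{abel}. So the solution can be time-periodic only if the integrals of $R^{-1/2}$ over these two gaps have a rational ratio.

Keep the lower arms short and fixed, and let $H\downarrow2\pi$, adjusting the upper arms so that $K$ stays admissible. In the limit $R$ has a double zero at the origin. One integral diverges and the other has a finite limit. By continuity the ratio is irrational for uncountably many $H$, and the corresponding solutions are quasi-periodic but not periodic in time.
\end{rem}

\section{Two applications}\label{s_appl}

\subsection{Equilibria with a long horizon}

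The estimates of Corollary \ref{univ} do not involve the data, and $\Delta$ is conserved by every periodic solution, eternal or not. These two facts reduce Theorem \ref{turn} to the classification.

\begin{proof}[Proof of Theorem \ref{turn}]
Suppose that the statement fails for some $\eps$ and $l$. Then for every large $j$ there is a periodic solution on $(0,T_j)$, $T_j>2j$, such that for each admissible $K$ the conclusion fails at some $s\in[j,T_j-j]$. Let $\Delta_j$ be its function $\Delta$.

Translate these solutions in time by $T_j/2$, and normalize them by $u(0,0)=0$. By Corollary \ref{univ}, a subsequence converges locally, with all derivatives, to an eternal periodic solution. If $K$ is its antenna, then $\Delta_j\to\Delta_K$.

For this $K$, choose times $s_j\in[j,T_j-j]$ at which the conclusion fails. Along a further subsequence, the translates by $s_j$ converge in the same way to an eternal periodic solution. Its function $\Delta$ is $\lim\Delta_j=\Delta_K$, so it belongs to $\Tc_K$. This contradicts the choice of $s_j$. The same argument applies within the class of Neumann solutions, which is closed under these limits.
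\end{proof}

\subsection{A single oscillating mode}

We finally take $N=1$. This covers the range of \cite[Theorem 3.1]{C} and the first experiment of that paper. The statement is in the original time variable.

\begin{thm}\label{pend}
Let $(\sigma\pi)^2<a\le4(\sigma\pi)^2$. Up to translations in time, the eternal solutions of \eqref{MFG}--\eqref{neu} are exactly the following:
\begin{itemize}
\item[{\it i)}] the uniform state;
\item[{\it ii)}] one non-stationary time-periodic solution for each $H\in(\pi,\sqrt a/\sigma)$. Its minimal period is continuous in $H$, tends to $2/\sqrt{a-(\sigma\pi)^2}$ as $H\to\sqrt a/\sigma$, and tends to infinity as $H\to\pi$;
\item[{\it iii)}] two non-uniform stationary states, which are exchanged by $x\mapsto1-x$;
\item[{\it iv)}] two heteroclinic solutions joining these states, one in each direction.
\end{itemize}
\end{thm}

\begin{proof}
We have $\pi<\kappa\le2\pi$. The admissible symmetric antennas are
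\[
K_H=[0,iH]\cup[i\pi-\ell,\,i\pi+\ell],\qquad\pi\le H\le\kappa,
\]
where $\ell=\ell(H)$ is uniquely determined by the capacity and is continuous in $H$. The value $H=\kappa$ gives the uniform state.

For $H<\kappa$ we have $R=(z^2-E_3^2)(z^2-E_4^2)(z^2-E_5^2)$, with $0\le E_3<E_4<E_5$. For a Neumann solution $P=z^2-\mu^2$ at $x=0$, and \eqref{dub} becomes
\begin{equation}\label{one}
d\mu/y=-dt/2 .
\end{equation}
If $\pi<H<\kappa$, the point $(\mu,y)$ runs around a circle. This gives one periodic orbit, whose minimal period in the original time is
\[
\tau(H)=\frac4\sigma\int_{E_3}^{E_4}\frac{d\mu}{|R(\mu)|^{1/2}}.
\]
As $H\to\kappa$ we have $\Theta_{K_H}\to\sqrt{z^2-\kappa^2}$. So $E_5\to\kappa$ and $E_3,E_4\to\sqrt{\kappa^2-\pi^2}$, whence $\tau\to2/(\sigma\sqrt{\kappa^2-\pi^2})$. As $H\to\pi$ we have $E_3\to0$, and $\tau\to\infty$.

The antenna $K_\pi$ is critical, and its two subtori are points, that is, stationary states. The map $x\mapsto1-x$ preserves this pair. A state fixed by it would be $1$-periodic. Then $\frac12(p,q)(x/2,t/4)$ would be a non-uniform eternal periodic solution with $\kappa/2\le\pi$ in place of $\kappa$. Theorem \ref{main} with $N=0$ excludes this, so the two states are exchanged.

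By Lemma \ref{inv}, the connecting Neumann solutions with $P(0)\ne0$ at $x=0$ are parametrized by an open arc. By \eqref{one}, this arc is a single orbit. Those with $Q(0)\ne0$ are obtained by reversal, and they form one orbit in the opposite direction.
\end{proof}

Together with Theorem \ref{turn}, this describes all equilibria with a long horizon when $N=1$. Outside two boundary layers, an equilibrium stays near the uniform state, or follows one periodic orbit, or rests near the two stationary states and can pass between them only along the two heteroclinic solutions. The last alternative is the regime of plateaus and switches observed in \cite{C}.

We have not determined which antennas are selected by given initial and final data. In particular, our results do not decide whether the bifurcation branches of \cite{C} are unbounded. The method relies on the linear coupling and on the dimension being one.

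\end{document}
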